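# THE LIMITS OF INFERENCE AND SELECTION FOR A GIVEN DESIGN IN HIGH-DIMENSIONAL LINEAR REGRESSION

Claude

*Autonomous unpublished manuscript*

Zhang and Huang [*Ann. Statist.* **36** (2008) 1567–1594] proved that, under a sparse Riesz condition, the LASSO retains every coefficient that exceeds the noise threshold by a factor of order $\sqrt q$, where $q$ is the number of nonzero coefficients. Debiasing later gave root-$n$ inference for single coefficients when $q$ is roughly below $\sqrt n$, with matching lower bounds for random designs of unknown covariance. In this paper, the design matrix is fixed and arbitrary. We bound the minimax error of every linear functional from below by the value of a convex program, and the bound is attained within a logarithmic factor under the sparse Riesz condition. If the design also has an approximate inverse on sparse vectors, we determine the error up to constants. It is the modulus of continuity over an explicit sorted $\ell_1$ ball, and a nonlinear correction of the LASSO attains it. No method can remove the factor $\sqrt q$ under the sparse Riesz condition. No design with $p\ge4n$ permits root-$n$ inference for more than half of its coefficients when $q\gg\sqrt{n\log n}$. For correlated Gaussian designs with polynomially growing dimensions, the conditional minimax rate is $\sigma/\sqrt n+\sigma q\log(e+p/q^2)/n$.

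**1. Introduction.** Let a response vector be generated by

$$y=X\beta+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n).\tag{1.1}$$

The matrix $X=(x_1,\dots,x_p)$ is known, its columns have length of order $\sqrt n$, and at most $q$ coefficients are nonzero. The LASSO [Tibshirani (1996)] estimates $\beta$ as a whole at essentially the best rate, even when $p\gg n$. Scientific questions, however, often concern one coefficient or one contrast. For the matrix actually at hand, how large must $\beta_j$ be before the data reveal it, and how short can a confidence interval for $a'\beta$ be?

Zhang and Huang (2008) showed that, under a sparse Riesz condition, the LASSO selects $O(q)$ variables, including all those with $|\beta_j|\gg\sigma\sqrt{q(\log p)/n}$. For orthonormal designs the threshold is $\sigma\sqrt{(\log p)/n}$. They traced the extra $\sqrt q$ to the bias of the LASSO and suggested that another method might remove it. This can be done when all nonzero coefficients are large [Zhang (2010)] or all correlations are $O(1/q)$ [Lounici (2008)]. Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014) corrected the bias directly and obtained root-$n$ inference for $q\ll\sqrt n/\log p$. That restriction is necessary for random designs of unknown covariance [Ren et al. (2015), Cai and Guo (2017)]. For Gaussian designs of known covariance it can be avoided, provided that probabilities are averaged over $X$ [Javanmard and Montanari (2018)]. None of these lower bounds applies to a given matrix.

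In this paper, we give such bounds and match them. The main step is to show that an exactly sparse random vector can imitate a prescribed dense vector of moderate $\ell_1$ norm, whatever the design. This reduces the nonconvex sparse problem to a convex one. For well-conditioned designs we identify the convex set up to a constant factor.

Section 2 states the minimax results, and Section 3 applies them to variable selection. Section 4 evaluates the rates for deterministic and random designs. The main proofs are in Section 5, and Section 6 discusses related work.

**2. The minimax rate for a given design.** Let $1\le q\le\min(n,p)$ and $\mathcal B_q\equiv\{\beta:\|\beta\|_0\le q\}$. We take $q$ and $\sigma$ as known. Write $\|\cdot\|$ for Euclidean and operator norms. For $a\in\mathbb R^p$, let $R(a)$ be the infimum of those $t$ for which some estimator $T$, possibly randomized, satisfies

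$$\sup_{\beta\in\mathcal B_q}P_\beta\{|T-a'\beta|>t\}\le1/4.\tag{2.1}$$

Thus $2R(a)$ is the minimax length of a fixed-length 75% confidence interval.

Let $c_*(m)$ and $c^*(m)$ be the small\-est and largest eigenvalues of $X_A'X_A/n$ over all $|A|\le m$. We always normalize so that $c^*(1)\le c^*$ for a constant $c^*\ge1$. By the sparse Riesz condition (SRC) we mean

$$0<c_*\le c_*(q^*)\le c^*(q^*)\le c^*\qquad\text{for some }q^*\ge(3+4c^*/c_*)q.\tag{2.2}$$

The letters $c$ and $M$ denote positive constants that may change from line to line. They depend only on $c^*$ in lower bounds, and also on $c_*$ and the exponent $\epsilon$ of (2.9) in upper bounds.

Define the decreasing weights

$$\gamma_k\equiv\begin{cases}\{\log(eq^2/k)\}^{1/2},&k\le q^2,\\ \{\log(ek/q^2)\}^{-1/2},&k>q^2.\end{cases}\tag{2.3}$$

For $k\le m$ they satisfy $\gamma_k\le\gamma_m\{1+\log(m/k)\}$. Hence

$$m\gamma_m\le\sum_{k\le m}\gamma_k\le2m\gamma_m,\qquad\sum_{k\le m}\gamma_k^2\le5m\gamma_m^2.\tag{2.4}$$

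With $|h|_{(1)}\ge|h|_{(2)}\ge\cdots$ the ordered absolute entries, the sorted $\ell_1$ norm and its dual are

$$\|h\|_\gamma\equiv\sum_k\gamma_k|h|_{(k)},\qquad\|b\|_\gamma^*\equiv\max_m\frac{\sum_{k\le m}|b|_{(k)}}{\sum_{k\le m}\gamma_k}.$$

By (2.4), $|b|_{(k)}\le2\gamma_k\|b\|^*_\gamma$. Our rates are the two moduli of continuity

$$\begin{aligned}\omega(a)&\equiv\max\{a'h:\|Xh\|\le\sigma,\ \|h\|_\gamma\le q\sigma/\sqrt n\}\\&=\min_z\{\sigma\|z\|+(q\sigma/\sqrt n)\|a-X'z\|^*_\gamma\},\end{aligned}\tag{2.5}$$

$$\begin{aligned}\omega_1(a)&\equiv\max\{a'h:\|Xh\|\le\sigma,\ \gamma_1\|h\|_1\le q\sigma/\sqrt n\}\\&=\min_z\{\sigma\|z\|+(q\sigma/\sqrt n)\|a-X'z\|_\infty/\gamma_1\}.\end{aligned}\tag{2.6}$$

The second forms follow from convex duality. Both quantities can be computed from $X$ by convex programming.

EXAMPLE 1. Let $X'X/n=I$ and $a=(1,\dots,1)'$. By symmetry, a constant vector attains the maximum in (2.5). Thus $\omega(a)\asymp\sigma q\{\log(1+p/q^2)/n\}^{1/2}$, the minimax rate found by Collier, Comminges and Tsybakov (2017).

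Let $\widehat\beta$ minimize $\|y-X\beta\|^2/2+\lambda\|\beta\|_1$ with $\lambda=4\sigma\sqrt{c^*n\log p}$. Under (2.2), Theorems 1 and 3 of Zhang and Huang (2008) give, for every $\beta\in\mathcal B_q$ and with probability at least $1-M/p$,

$$\|\widehat\beta-\beta\|_0\le(2+4c^*/c_*)q,\qquad\|\widehat\beta-\beta\|\le M\sigma\sqrt{q(\log p)/n}.\tag{2.7}$$

With $z$ attaining the minimum in (2.6), define the linearly corrected estimator

$$T_a\equiv a'\widehat\beta+z'(y-X\widehat\beta).\tag{2.8}$$

THEOREM 1. (i) *For every design and every $a$, $R(a)\ge c\,\omega_1(a)$.*

(ii) *Suppose (2.2) holds, and fix any $p$ vectors $a$. For each $\beta\in\mathcal B_q$, with probability at least $1-M/p$, all of them satisfy $|T_a-a'\beta|\le M\gamma_1\sqrt{\log p}\;\omega_1(a)$.*

Part (ii) is the standard debiasing calculation. The error equals $z'\varepsilon+(a-X'z)'(\widehat\beta-\beta)$. The first term is at most $2\sigma\|z\|\sqrt{\log p}$ outside an event of probability $p^{-2}$, and (2.7) gives $\|\widehat\beta-\beta\|_1\le Mq\sigma\sqrt{(\log p)/n}$. Part (i) shows that this calculation is optimal within a logarithmic factor for every SRC design and every functional.

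To remove the logarithm, we use an approximate inverse. This is an $n\times p$ matrix $W$ such that, for a fixed $\epsilon>0$ and all $|A|\le q^*$,

$$\|W_A\|^2\le c^*n,\qquad\|W_A'X_A/n-I\|\le q^{-\epsilon}/\sqrt{\log p}.\tag{2.9}$$

For nearly isometric designs, one may take $W=X$. For random rows with covariance $\Sigma$, the natural choice is $W=X\Sigma^{-1}$.

THEOREM 2. *Suppose $\log p\le q^{1/4}$.*

(i) *If $c^*(q)\le c^*$, then $R(a)\ge c\,\omega(a)$ for every $a$.*

(ii) *If (2.2) and (2.9) hold, then the estimator (5.7) below satisfies*

$$\sup_{\beta\in\mathcal B_q}P_\beta\{|T-a'\beta|>Mt\,\omega(a)\}\le t^{-2}+M/p,\qquad t>0.$$

*Consequently, for large $p$, $R(a)\asymp\omega(a)$ uniformly in $a$ and in all such designs.*

REMARK 1. Given $W$, the estimator requires one LASSO fit, the convex program (2.5) and $p$ explicit univariate transformations. These transformations estimate the bias $(a-X'z)'(\widehat\beta-\beta)$ that a linear correction leaves behind.

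In the proofs we use the *standard scale* $U\equiv(u_1,\dots,u_p)\equiv X/\sqrt n$ and $\theta\equiv\sqrt n\beta/\sigma$. The data become $U\theta+\xi$ with $\xi\sim N(0,I)$. All errors are measured in units of $\sigma/\sqrt n$, and the constraints in (2.5) become $\|Uh\|\le1$ and $\|h\|_\gamma\le q$. The lower bounds rest on the following result, in which $d_{TV}$ is the total variation distance between laws.

PROPOSITION 1. *For each $\kappa\ge1$, there is $c_\kappa>0$ with the following property. Let $V=(v_1,\dots,v_p)$ be a matrix and $g\in[0,\infty)^p$. Suppose that either*

(a) *$\max_k\|v_k\|^2\le\kappa$ and $\gamma_1\|g\|_1\le c_\kappa q$, or*

(b) *$\max_{|A|\le q}\|V_A\|^2\le\kappa$, $\log p\le q^{1/4}$ and $\|g\|_\gamma\le c_\kappa q$.*

*Then there are random vectors $\theta^h$, one for each $h$ with $|h_k|\le g_k$ for all $k$, which vanish outside the support of $g$ and satisfy*

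$$P\{\|\theta^h\|_0\ge q/2\}\le0.01,\qquad d_{TV}(V\theta^h+\xi,\ Vh+V\theta^0+\xi)\le0.01.\tag{2.10}$$

*Here $\xi$ is an independent standard normal vector.*

REMARK 2. Zhang and Huang (2008) allowed many small coefficients with sum of absolute values $O(q\lambda/n)$, as a relaxation of exact sparsity. Proposition 1 says that, up to logarithmic factors, exactly sparse vectors can already imitate such a perturbation.

**3. Variable selection.** Let $e_j$ be the $j$th coordinate vector. Define the *selection threshold* $S_j$ as the infimum of those $t$ for which some rule selects variable $j$ with probability at most $1/4$ whenever $\beta_j=0$, and at least $3/4$ whenever $|\beta_j|\ge t$. Both requirements range over $\beta\in\mathcal B_q$. No lower bound is placed on the other nonzero coefficients.

THEOREM 3. (i) *For every design, $c\,\omega_1(e_j)\le S_j\le2R(e_j)$. Under the conditions of Theorem 2(i), also $S_j\ge c\,\omega(e_j)$.*

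(ii) *Suppose (2.2) holds. Let $t_j\equiv M\gamma_1\sqrt{\log p}\;\omega_1(e_j)$ and $\widehat A\equiv\{j:|T_{e_j}|>t_j\}$. With probability at least $1-M/p$,*

$$\{j:|\beta_j|>2t_j\}\subseteq\widehat A\subseteq\{j:\beta_j\ne0\}.$$

PROOF. The upper bound in (i) follows by thresholding an estimator that satisfies (2.1). Part (ii) follows from Theorem 1(ii).

For the lower bounds, work on the standard scale. Let $h$ be the maximizer in (2.6) or (2.5) for $a=e_j$, multiplied by $\min(c_\kappa,0.01)$ with $\kappa=c^*$. Put $h^\circ\equiv h-h_je_j$, and apply Proposition 1 with $V=U$ and $g=|h^\circ|$. Under the prior $h_je_j+\theta^{h^\circ}$, the law of the data is within $0.01$ of that of $Uh+U\theta^0+\xi$. Since $\|Uh\|\le0.01$, it is within $0.02$ of the law under the prior $\theta^0$.

Both priors lie in $\mathcal B_q$ with probability at least $0.99$, and their $j$th coordinates are $h_j$ and $0$. A rule with threshold $h_j$ would select $j$ with probability at least $0.74$ under the first prior and at most $0.26$ under the second. This is impossible, so $S_j\ge h_j$. □

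The LASSO guarantee of Zhang and Huang (2008) permits $O(q)$ false selections. The next example shows that their factor $\sqrt q$ is necessary even if many more are permitted.

EXAMPLE 2. Let $m=q^3$, $n=p=m(m+1)$, $q\le q^*=O(q)$ and $0<\delta<1$. Index an orthonormal basis by $e_{jk}$, with $1\le j\le m$ and $0\le k\le m$. Put $\varrho\equiv\delta/\sqrt{q^*}$, and let

$$u_{j0}=e_{j0},\qquad u_{jk}=e_{jk}+\varrho e_{j0}\quad(k\ge1).$$

Since $\|(U-I)v\|\le\varrho\|v\|_1$, the sparse eigenvalues of rank $q^*$ lie between $(1-\delta)^2$ and $(1+\delta)^2$.

Let $\tau^2=(\log q)/2$. For a given $j$, set $\theta_{jk}=-\tau$ for $q-1$ randomly chosen indices $k\ge1$, and set $\theta_{j0}=(q-1)\varrho\tau$. The component of $U\theta$ along $e_{j0}$ cancels. If $H$ is the overlap of two independent choices, the chi-square divergence from pure noise is

$$Ee^{\tau^2H}-1\le\exp(q^2e^{\tau^2}/m)-1\to0\qquad(q\to\infty).$$

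A selector with at most $m/4$ variables includes some $(j,0)$ with probability at most $1/4$ under pure noise. For some $\beta\in\mathcal B_q$, it therefore misses a coefficient of order $\delta\sigma\sqrt{q(\log p)/n}$ with probability at least $3/4-o(1)$.

**4. Evaluation of the moduli.** We now evaluate (2.5) and (2.6) for single coefficients, first for arbitrary matrices and then for Gaussian ones.

4.1. *Deterministic design matrices.* No choice of design avoids a bias term of order $\sigma q/n$, up to logarithmic factors.

THEOREM 4. (i) *For every design, all but fewer than $2n$ indices $j$ satisfy*

$$\min\{R(e_j),S_j\}\ge c\sigma\Big(\frac1{\sqrt n}+\frac q{n\sqrt{\log(eq^2)}}\Big).$$

(ii) *If $p\ge4n$, $c^*(q)\le c^*$ and $\log p\le q^{1/4}$, then at least half of the indices satisfy $\min\{R(e_j),S_j\}\ge c\sigma\{n^{-1/2}+q/(n\gamma_p)\}$.*

PROOF. By Theorems 1–3, it suffices to bound $\omega_1(e_j)$ in (i) and $\omega(e_j)$ in (ii). On the standard scale, the modulus equals $\|z_j\|+q\tau_j$ for some $z_j$. Here $b^j\equiv e_j-U'z_j$, and $\tau_j$ is $\|b^j\|_\infty/\gamma_1$ in (i) and $\|b^j\|_\gamma^*$ in (ii). In both cases $|b^j_j|\le\gamma_1\tau_j$.

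If $\tau_j>1/(10\gamma_1)$, the modulus exceeds $q/(10\gamma_1)$. This suffices, because $q\ge\gamma_1$ and, in (ii), $\gamma_1^2/\gamma_p^2\le\log(eq^2)\log(ep)\le16n$. Otherwise $z_j'u_j\ge0.9$, so that $\|z_j\|\ge0.9/\sqrt{c^*}$. The first term of the bound thus holds for every $j$.

Let $J$ consist of $m\ge2n$ indices of the second kind, and put $B\equiv(b^j_k)_{j,k\in J}$. The matrix $I-B=(z_j'u_k)$ has rank at most $n$ and trace at least $0.9m$. Its Frobenius norm is therefore at least $0.9m/\sqrt n$, and

$$\|B\|_F\ge0.9m/\sqrt n-\sqrt m\ge m/(6\sqrt n).$$

Hence some $j\in J$ has $\sum_{k\in J}(b^j_k)^2\ge m/(36n)$. This sum is at most $m\gamma_1^2\tau_j^2$ in (i) and, by (2.4), at most $20m\gamma_m^2\tau_j^2$ in (ii). Take $m=2n$ in (i). In (ii), take $m=\lceil p/2\rceil$, for which $\gamma_m\le2\gamma_p$. Every set of $m$ indices then contains one that satisfies the asserted bound. □

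4.2. *Random design matrices.* Let the rows of $X$ be i.i.d. $N(0,\Sigma)$, with the eigenvalues of $\Sigma$ in a fixed interval $[\rho_*,\rho^*]\subset(0,\infty)$. The quantities $R(e_j)$ and $S_j$ are conditional on $X$. Constants may now depend on $\rho_*$, $\rho^*$ and $\epsilon$.

THEOREM 5. *Fix $0<\epsilon<1/2$, and suppose $n^{1+\epsilon}\le p\le n^{1/\epsilon}$ and $q\ge n^\epsilon$. With probability tending to one, $X$ has the following properties.*

(i) *If $q\le n^{1-\epsilon}$, then, for all $j$,*

$$R(e_j)\asymp S_j\asymp\frac\sigma{\sqrt n}+\frac{\sigma q}n\log\Big(e+\frac p{q^2}\Big).\tag{4.1}$$

(ii) *If $q\le n/\log p$, then, for every selector $\widehat A$ with $|\widehat A|\le p/9$, there are $j$ and $\beta\in\mathcal B_q$ with $\beta_j=c\sigma q/(n\gamma_p)$ and $P_\beta\{j\in\widehat A\}\le1/3$.*

REMARK 3. For $q\ge\sqrt p$, the second term of (4.1) is $\sigma q/n$. This improves the usual bound for linearly debiased estimators by a factor $\log p$. For $q\asymp n/\log p$ and $p\ge n^{2+\epsilon}$, the missed coefficient in (ii) has order $\sigma\sqrt{q/n}$. The factor $\sqrt q$ is thus present in typical designs too.

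PROOF OF THEOREM 5. All statements below hold with probability tending to one. Put $W\equiv(w_1,\dots,w_p)\equiv X\Sigma^{-1}$. By Proposition 2(i) of Zhang and Huang (2008), the sparse eigenvalues of $X$ and $W$ are bounded above and below up to a rank of order $n/\log p$. By subadditivity, $c^*(q)$ is bounded in both parts. Bernstein's inequality and a net on each sparse unit sphere give

$$\max_{|A|\le Mq}\|W_A'X_A/n-I\|=O\big(\sqrt{q(\log p)/n}\big).$$

In (i), therefore, (2.2) and (2.9) hold, the latter with exponent $\epsilon/3$.

Let $N_m(b)\equiv\sum_{k\le m}|b|_{(k)}$. This norm is $\sqrt m$-Lipschitz. Its mean at a centered Gaussian vector in $\mathbb R^p$ with covariance spectrum bounded above and below is of order $m\sqrt{\log(ep/m)}$.

We use the following inequality of Gordon (1985). If $\Gamma$ is an $n\times p$ standard Gaussian matrix and $N$ is an $L$-Lipschitz seminorm, then $\min_{\|z\|=1}N(\Gamma'z)\ge EN(\xi)-2L\sqrt n$ with probability at least $1-e^{-n/2}$. For a fixed set $K$ of at least $p/2$ columns and $Mn\le m\le|K|$, it gives

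$$N_m(U_K'z)\ge c\|z\|\,m\sqrt{\log(ep/m)/n}\qquad\text{for all }z.\tag{4.2}$$

(i) Put $\Lambda\equiv\log(e+p/q^2)$. By Theorems 2 and 3, it suffices to prove $\omega(e_j)\asymp1+q\Lambda/\sqrt n$ on the standard scale.

For the upper bound, take $z=w_j/\sqrt n$, so that $b=e_j-X'w_j/n$. The vector $w_j$ is independent of $(x_k)_{k\ne j}$. Given $w_j$, the entries $(b_k)_{k\ne j}$ are centered Gaussian with covariance at most $(M/n)I$. Also $|b_j|\le M\sqrt{(\log p)/n}$. Gaussian concentration and a union bound give $N_m(b)\le Mm\sqrt{\log(ep/m)/n}$ for all $m$ and $j$. Hence

$$\|b\|^*_\gamma\le Mn^{-1/2}\max_m\sqrt{\log(ep/m)}/\gamma_m\le M\Lambda/\sqrt n.$$

For the lower bound, the proof of Theorem 4 gives $\omega(e_j)\ge c$, so we may assume $q\Lambda>\sqrt n$. Let $m=\lfloor q\sqrt p\rfloor$ if $p\ge q^2$, and $m=\lceil n^{1+\epsilon/2}\rceil$ otherwise. In both cases $m/n\to\infty$ and $\sqrt{\log(ep/m)}/\gamma_m\ge c\Lambda$.

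Take any $z$, and let $b=e_j-U'z$. If $\|z\|<1/(2\sqrt{c^*})$, then $|b_j|>1/2$ and $\|b\|_\gamma^*\ge1/(2\gamma_1)\ge c\Lambda/\sqrt n$. Otherwise, (2.4) and (4.2) give

$$\|b\|_\gamma^*\ge\frac{N_m(U'z)-1}{2m\gamma_m}\ge c\Lambda/\sqrt n.$$

(ii) Let $K$ be the last $m=\lceil p/2\rceil$ columns. By (4.2) and separation, $U_K[-1,1]^m$ contains the ball of radius $cm/\sqrt n$. For each $j\notin K$, we can therefore write $-tu_j=Uh^j$, where $h^j$ is supported on $K$ and $|h^j_k|\le Mt\sqrt n/m$.

Let $g$ equal this bound on $K$ and vanish elsewhere. Then $\|g\|_\gamma\le Mt\sqrt n\gamma_p$, so Proposition 1(b) applies for $t=cq/(\gamma_p\sqrt n)$. Each prior $te_j+\theta^{h^j}$ produces data within $0.01$ of those from the common prior $\theta^0$. Under $\theta^0$, some $j\notin K$ is selected with probability at most $1/4$. It is then selected with probability at most $0.26$ under $te_j+\theta^{h^j}$, and this prior lies in $\mathcal B_q$ with probability at least $0.99$. □

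**5. Proofs of Proposition 1 and Theorems 1 and 2.** Both the lower and the upper bounds use the fact that high entrywise powers of a Gram matrix behave like a diagonal matrix.

LEMMA 1. *Suppose $\|v_k\|^2\le\kappa_0$ for all $k$ and $\|V_A\|^2\le\kappa$ for $|A|\le q$. Let $G_{kl}\equiv v_k'v_l$. For $m\ge2$ and $x\in\mathbb R^p$,*

$$\sum_{k,l}|x_kx_l||G_{kl}|^m\le\kappa\kappa_0^{m-1}\|x\|^2+(\kappa\kappa_0/q)^{m/2}\|x\|_1^2.$$

PROOF. For $|A|\le q$, we have $\sum_{l\in A}G_{kl}^2\le\kappa\kappa_0$. For each $k$, fewer than $q$ indices $l$ can therefore satisfy $G_{kl}^2>\kappa\kappa_0/q$. Over these indices, $\sum_l|G_{kl}|^m\le\kappa\kappa_0^{m-1}$. Apply $|x_kx_l|\le(x_k^2+x_l^2)/2$ to such pairs. The remaining pairs give the second term. □

PROOF OF PROPOSITION 1. We construct compound Poisson priors whose even cumulants do not depend on $h$ and whose low odd cumulants vanish, apart from the mean. We then interpolate between the two laws in (2.10).

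*Step* 1. For each odd integer $D$, there is a probability measure $Q_D$ on $[-1,1]$ with

$$\int t\,dQ_D=1/D,\qquad\int t^m\,dQ_D=0\quad\text{for odd }m,\ 3\le m\le D.\tag{5.1}$$

Indeed, Bernstein's inequality gives $|f'(0)|\le D\max_{[-1,1]}|f|$ for polynomials of degree at most $D$. By the Hahn–Banach and Riesz theorems, $f\mapsto f'(0)$ is represented on these polynomials by a signed measure of total variation at most $D$. Replace its negative part by the reflection of that part through zero, taken with positive sign. This leaves all odd moments unchanged. Divide by $D$ and put any remaining mass at zero.

*Step* 2. Relabel so that $g_1\ge g_2\ge\cdots$, and discard indices with $g_k=0$. In case (b), choose degrees $D_k$ and amplitudes $\alpha_k$ as follows.

- For $k\le q^2$, let $D_k$ be the least odd integer not below $7\gamma_k^2$, and let $\kappa\alpha_k^2=\gamma_k^2$.
- For $k>q^2$, let $D_k=7$ and $\kappa\alpha_k^2=\gamma_k^{-2}$.

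Then $D_k\ge7$, $D_k/\alpha_k\le9\sqrt\kappa\,\gamma_k$ and $\kappa\alpha_k^2\le8q^{1/4}$. Moreover,

$$\Psi_k\equiv\sum_{m>D_k}\frac{(\kappa\alpha_k^2)^m}{m!}\le\frac{ek}{q^2}.\tag{5.2}$$

For $k>q^2$, this holds because $\Psi_k\le\exp(\gamma_k^{-2})$. For $k\le q^2$, it holds because $\Psi_k\le\sum_{m>7\gamma_k^2}(e/7)^m\le\exp(-\gamma_k^2)$. In case (a), use the pair $(D_1,\alpha_1)$ for every $k$.

Put $\pi_k\equiv g_kD_k/\alpha_k$ and $\bar\pi\equiv9\sqrt\kappa\,c_\kappa q$. In both cases $\sum_k\pi_k\le\bar\pi$. In case (b), also $\pi_k\le\bar\pi/k$, since $\gamma_kg_k$ is nonincreasing.

Let $\mu_k^\pm$ be the law of $\pm\alpha_kt$ for $t\sim Q_{D_k}$. Let the coordinates $\theta_k^h$ be independent compound Poisson variables with jump intensities

$$\nu_k^h\equiv\frac{\pi_k}2\big\{(1+h_k/g_k)\mu_k^++(1-h_k/g_k)\mu_k^-\big\}.$$

The expected total number of jumps is at most $\bar\pi$. Markov's inequality gives $P\{\|\theta^h\|_0\ge q/2\}\le2\bar\pi/q$.

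Let $\nu_k\equiv\nu_k^h-\nu_k^0$ and $\mu_{mk}\equiv\int t^m\nu_k(dt)$. All even moments of $\nu_k$ vanish, including its total mass. By (5.1),

$$\mu_{1k}=h_k,\qquad\mu_{mk}=0\quad(2\le m\le D_k),\qquad|\mu_{mk}|\le\pi_k\alpha_k^m.\tag{5.3}$$

*Step* 3. For $0\le s\le1$, put $Y_s\equiv(1-s)Vh+V\theta^{sh}$. The laws in (2.10) are those of $Y_1+\xi$ and $Y_0+\xi$. Let $0\le f\le1$ be measurable and $\bar f(x)\equiv Ef(x+\xi)$. This function is smooth, with bounded gradient.

The intensity $\nu_k^{sh}=\nu_k^0+s\nu_k$ has constant mass. Differentiating the convolution series of a compound Poisson law gives

$$\frac d{ds}E\bar f(Y_s)=E\Big\{\sum_k\int\bar f(Y_s+tv_k)\,\nu_k(dt)-(Vh)'\nabla\bar f(Y_s)\Big\}.$$

By the Gaussian change of measure and (5.3), the right side equals $E\{f(Y_s+\xi)\Delta(\xi)\}$, where

$$\Delta(\xi)\equiv\sum_k\int\big(e^{tv_k'\xi-t^2\|v_k\|^2/2}-1-tv_k'\xi\big)\nu_k(dt).$$

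The total variation distance in (2.10) is therefore at most $(E\Delta^2)^{1/2}$. The integrands indexed by $(k,t)$ and $(l,t')$ have covariance $e^{tt'G_{kl}}-1-tt'G_{kl}$, where $G=V'V$. Hence

$$E\Delta^2=\sum_{m\ge2}\frac1{m!}\sum_{k,l}\mu_{mk}\mu_{ml}G_{kl}^m.\tag{5.4}$$

*Step* 4. In case (a), $|G_{kl}|\le\kappa$, so (5.2)–(5.4) give $E\Delta^2\le\bar\pi^2\Psi_1\le e\bar\pi^2/q^2$. In case (b), only terms with $m\ge9$ contribute to (5.4). Lemma 1 with $\kappa_0=\kappa$ gives

$$E\Delta^2\le\sum_k\pi_k^2\Psi_k+\bar\pi^2\sum_{m\ge9}\frac{(8q^{-1/4})^m}{m!}\le(e+e^8)\frac{\bar\pi^2}{q^2}.$$

The last step uses $\pi_k\Psi_k\le e\bar\pi/q^2$. Both assertions of (2.10) follow for small $c_\kappa$. □

PROOF OF THEOREMS 1(i) AND 2(i). We use the standard scale. Call a set $A$ admissible if $|A|=1$ for Theorem 1, or if $|A|\le q$ for Theorem 2. Let $\kappa\equiv c^*+1$. Let $h$ be the maximizer in (2.6) or (2.5), multiplied by $\min(c_\kappa,0.01)$. Put $t\equiv a'h$, which we may assume positive, and $\varrho\equiv t/100$. It suffices to prove $R(a)\ge ct$.

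Suppose first that $\|a_A\|>\varrho$ for an admissible $A$. The vector $d\equiv a_A/(\sqrt{c^*}\|a_A\|)$, extended by zeros, lies in $\mathcal B_q$ and has $\|Ud\|\le1$. The laws of the data at $0$ and $d$ are at total variation distance less than $1/2$. Thus $R(a)\ge a'd/2\ge\varrho/(2\sqrt{c^*})$.

Otherwise, the augmented columns $v_k\equiv(u_k',a_k/\varrho)'$ satisfy the relevant hypothesis of Proposition 1 with $g=|h|$. Let $\zeta\sim N(0,1)$ be independent of everything else. By (2.10) and $\|Uh\|\le0.01$, the pairs

$$(U\theta^h+\xi,\ a'\theta^h+\varrho\zeta)\qquad\text{and}\qquad(U\theta^0+\xi,\ a'\theta^0+t+\varrho\zeta)$$

have laws within distance $0.02$. For an estimator $T$, put

$$E_h\equiv T(U\theta^h+\xi)-a'\theta^h-\varrho\zeta,$$

and define $E_0$ likewise. The laws of $E_h$ and $E_0-t$ are then within $0.02$.

Suppose $T$ satisfies (2.1) with $t/3$ in place of $t$. Then each of the events $|E_h|<t/2$ and $|E_0|<t/2$ has probability at least $0.73$. The disjoint events $|E_0-t|<t/2$ and $|E_0|<t/2$ would both have probability above $0.7$. This contradiction gives $R(a)\ge t/3$. □

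For the upper bound, we need estimators of a normal mean whose bias is small everywhere and whose expectation is very flat near zero. Put

$$d_k\equiv\min\{(q^2/k)^{1/8},(q^2/k)^2\},\qquad\text{so that}\qquad\sum_k(d_k+d_k^2)\le Mq^2.$$

LEMMA 2. *Fix an integer $L\ge1$ and let $\zeta\sim N(0,1)$. There are functions $f_k$ such that $F_k(t)\equiv Ef_k(t+\zeta)$ satisfies $F_k^{(m)}(0)=0$ for $0\le m<L$, and*

$$\gamma_k|F_k(t)-t|\le M_L,\qquad\gamma_k^2\operatorname{Var}f_k(t+\zeta)\le M_L\sqrt q\qquad(t\in\mathbb R),\tag{5.5}$$

$$\gamma_k^2Ef_k^2(t+\zeta)\le M_Ld_k^2\qquad(|t|\le1).\tag{5.6}$$

PROOF. Let $k\le q^2$. By solving a Vandermonde system, choose a trigonometric polynomial $P(t)=\sum_{i=1}^Lp_i\sin(it)$ with $P(t)=t+O(t^{2L+1})$. With $\phi\equiv\gamma_k/(2L)$, define

$$f_k(x)\equiv x-\phi^{-1}\sum_{i=1}^Lp_ie^{i^2\phi^2/2}\sin(i\phi x).$$

Then $F_k(t)=t-P(\phi t)/\phi$. Also, $\gamma_k|f_k(x)-x|\le M_Le^{\gamma_k^2/8}\le M_Ld_k$. All assertions follow, since $\gamma_k\le Md_k$ and $d_k^2\le\sqrt q$.

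Let $k>q^2$, and put $\tilde f(x)\equiv xI\{|x|>1+4/\gamma_k\}$. For $|t|\le1$,

$$E\tilde f^2(t+\zeta)\le E(1+|\zeta|)^2I\{|\zeta|>4/\gamma_k\}\le Me^{-4/\gamma_k^2}\le Md_k^2.$$

Let $H_m$ be the monic Hermite polynomials. Choose bounded functions $\psi_0,\dots,\psi_{L-1}$ with $E\psi_m(\zeta)H_{m'}(\zeta)=I\{m=m'\}$ for $m,m'<L$. Suitable polynomials restricted to $[-1,1]$ will do. Define

$$f_k\equiv\tilde f-\sum_{m<L}\{E\tilde f(\zeta)H_m(\zeta)\}\psi_m.$$

Then $F_k^{(m)}(0)=Ef_k(\zeta)H_m(\zeta)=0$ for $m<L$. Moreover, $|f_k-\tilde f|\le M_Ld_k$ and $|f_k(x)-x|\le M_L/\gamma_k$. Since $\gamma_k\le1$, (5.5) and (5.6) follow. □

PROOF OF THEOREM 2(ii). By enlarging $M$, we may assume that $p$ is large. Then $q\ge(\log p)^4$ is large too.

*Step* 1. We first define the estimator. Draw an independent vector $\varepsilon^\circ\sim N(0,\sigma^2I)$. The vectors $y\pm\varepsilon^\circ$ are independent and follow (1.1) with variance $2\sigma^2$. Compute the LASSO $\widehat\beta$ from $y+\varepsilon^\circ$ for this variance, and put

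$$r\equiv\frac{y-\varepsilon^\circ-X\widehat\beta}{\sqrt2\sigma}=U\theta+\xi,\qquad\theta\equiv\frac{\sqrt n(\beta-\widehat\beta)}{\sqrt2\sigma}.$$

Here $\xi\sim N(0,I)$ is independent of $\theta$.

Let $z$ minimize (2.5) on the standard scale. Put $b\equiv a-U'z$ and $\tau\equiv\|b\|_\gamma^*$. Relabel so that $|b_1|\ge|b_2|\ge\cdots$, which gives $|b_k|\le2\gamma_k\tau$. Let $s_k\equiv\|w_k\|/\sqrt n$ and $v_k\equiv w_k/\|w_k\|$, where $w_k$ are the columns of $W$. By (2.9), $1/(2\sqrt{c^*})\le s_k\le\sqrt{c^*}$. The unit vectors $v_k$ satisfy $\|V_A\|^2\le\kappa\equiv4(c^*)^2$ for $|A|\le q^*$. With $L\equiv3+\lceil1/\epsilon\rceil$ in Lemma 2, define

$$T\equiv a'\widehat\beta+\sigma\sqrt{2/n}\Big\{z'r+\sum_kb_ks_kf_k(v_k'r)\Big\}.\tag{5.7}$$

Its error is $\sigma\sqrt{2/n}\,(z'\xi+Z)$, where

$$Z\equiv\sum_kb_ks_k\{f_k(v_k'r)-\theta_k/s_k\}.$$

Condition on a value of $\widehat\beta$ for which (2.7) holds. By Markov's inequality, it suffices to prove $EZ^2\le Mq^2\tau^2$.

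*Step* 2. Write $v_k'r=t_k+v_k'\xi$ and $t_k=\theta_k/s_k+\delta_k$. The interference term $\delta_k$ is the $k$th entry of $(W'X/n-I)\theta$, divided by $s_k$. By (2.7) and (2.9),

$$\|\delta_A\|\le\delta_0\sqrt q,\qquad\delta_0\equiv Mq^{-\epsilon}\le1,\tag{5.8}$$

whenever $|A\cup\operatorname{supp}\theta|\le q^*$. Hence fewer than $q$ indices have $|\delta_k|>\delta_0$. Let $B$ consist of these indices and the support of $\theta$. Then $|B|\le(3+4c^*/c_*)q\le q^*$.

Put $G\equiv V'V$ and $x_{mk}\equiv b_ks_kF_k^{(m)}(t_k)$. The Hermite expansion gives $Ef_k^2(t+\zeta)=\sum_mF_k^{(m)}(t)^2/m!$. For every index set $J$, it also gives

$$E\Big\{\sum_{k\in J}b_ks_kf_k(v_k'r)\Big\}^2=\sum_{m\ge0}\frac1{m!}\sum_{k,l\in J}x_{mk}x_{ml}G_{kl}^m.\tag{5.9}$$

The terms with $m\ge1$ add up to the variance.

*Step* 3. Consider the part of $Z$ indexed by $B$. By (5.5) and (5.8), its mean is at most, in absolute value,

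$$M\tau\sum_{k\in B}\gamma_k(\gamma_k^{-1}+|\delta_k|)\le M\tau q(1+\gamma_1q^{-\epsilon})\le M\tau q.$$

The matrix $(G_{kl})_{k,l\in B}$ is positive semidefinite, with unit diagonal and norm at most $\kappa$. By Schur's inequality, all its entrywise powers of order $m\ge1$ have norm at most $\kappa$. By (5.9) and (5.5), the variance of this part is therefore at most

$$\kappa\sum_{k\in B}b_k^2s_k^2\operatorname{Var}f_k(v_k'r)\le M\tau^2q^{3/2}.$$

*Step* 4. For $k\notin B$, we have $\theta_k=0$ and $|t_k|\le\delta_0$. We bound (5.9) with $J=B^c$, writing $x_m\equiv(x_{mk})_{k\notin B}$.

By (5.6) and the Hermite expansion, $|F_k^{(L)}(t)|\le Md_k/\gamma_k$ for $|t|\le1$. For $m\le3$, Taylor's formula at zero gives $|x_{mk}|\le M\tau d_k\delta_0^{L-3}$. Thus $\|x_m\|_1\le M\tau q^2\delta_0^{L-3}\le M\tau q$. These four terms contribute at most $M\tau^2q^2$.

For $m\ge4$, apply Lemma 1 with $\kappa_0=1$. The total contribution of these terms is at most

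$$\kappa\sum_m\frac{\|x_m\|^2}{m!}+\frac{\kappa^2}{q^2}\sum_m\frac{\|x_m\|_1^2}{m!}.$$

By (5.6), the first sum is at most $M\tau^2\sum_kd_k^2\le M\tau^2q^2$. By Minkowski's inequality and (5.6), the second is at most $M\tau^2(\sum_kd_k)^2\le M\tau^2q^4$. Together with Step 3, this proves $EZ^2\le Mq^2\tau^2$. □

**6. Related results and final remarks.** For convex parameter sets, the modulus of continuity determines the minimax error of linear functionals [Donoho (1994)]. Armstrong, Kolesár and Kwon (2020) developed that theory for fixed-design regression with, for example, an $\ell_1$ constraint. For nonconvex sets, the ordinary modulus can be far too small [Cai and Low (2004)]. Theorem 2 identifies a convex set whose modulus gives the right answer for the sparse model. Sorted $\ell_1$ norms with different weights were introduced as penalties by Bogdan et al. (2015).

The closest regression lower bounds are those of Ren et al. (2015), Cai and Guo (2017) and Xie and Huang (2026). They perturb the covariance of a random design, which is not possible once $X$ is fixed. Chen et al. (2026) showed that sup-norm recovery needs on the order of $q^2$ observations in an adaptive model, where the errors as well as the coefficients may depend on $X$. Our bounds hold with independent Gaussian errors, and they apply to each design and functional separately.

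Theorem 5 is consistent with the root-$n$ results for $q\gg\sqrt n$ of Javanmard and Montanari (2018) and Bellec and Zhang (2022). Those results fix $\beta$ and average over $X$, whereas our least favorable coefficients depend on $X$. The comparison shows that averaging over the design is essential in that range. The same accuracy cannot hold conditionally on $X$, uniformly over sparse coefficients, even if $\Sigma$ is known.

Several of our tools come from the Gaussian sequence model. Moment-matching priors go back to Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Oscillating estimators like those of Lemma 2 appear in Cai and Jin (2010), Carpentier and Verzelen (2019) and Kotekal and Gao (2025). Splitting the data by adding noise is also standard there. Step 3 of the proof of Proposition 1 is a continuous form of Lindeberg's replacement method. It avoids any comparison with pure noise, from which our priors may be easy to distinguish. The rank inequality in Theorem 4 is classical [see Alon (2009)], and Example 2 uses the usual sparse mixture calculation.

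Under the SRC alone, we have determined $R(a)$ only within a factor $\sqrt{\log(eq^2)\log p}$. The rate up to constants requires (2.9) and $\log p\le q^{1/4}$. The estimator (5.7) also uses Gaussian errors and knowledge of $q$, $\sigma$ and $W$. We do not know whether $\omega(a)$ remains the exact rate without an approximate inverse, or what adaptation to $q$ costs for a general design.
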